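\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,url}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmP}{Theorem P}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\Pro}{\mathbb P}
\newcommand{\G}{\mathbb G}
\newcommand{\Or}{\mathcal O}
\newcommand{\K}{\mathcal K}
\newcommand{\MZV}{\mathcal Z}
\newcommand{\Pol}{\mathcal L}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\MT}{\mathrm{MT}}
\newcommand{\To}{\longrightarrow}

\begin{document}
\title{Feynman integrals which are not multiple zeta values}
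\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that at every loop order $h\geq 8$ there is a primitive graph in $\phi^4$ theory whose residue, as a real number, is transcendental over the field generated by multiple zeta values and by multiple polylogarithms at algebraic points. This follows from a criterion which only requires a point count over a single prime field. We also relate the weight of a multiple zeta residue to the $c_2$-invariant of its graph, and show that every primitive residue beyond one loop is transcendental. The transcendence input is the period theorem of two recent preprints of OpenAI, which we quote. The rest of the argument is Hodge-theoretic and $p$-adic.
\end{abstract}
\maketitle

\subsection{Background}
Let $G$ be a connected graph with $N$ edges and $h$ loops, and let
$$\Psi_G=\sum_{T}\prod_{e\notin T}\alpha_e$$
be its graph polynomial, where $T$ runs through the spanning trees. We call $G$ \emph{primitive} if $N=2h$ and $N_\gamma>2h_\gamma$ for every non-empty proper subgraph $\gamma$. Its residue
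\begin{equation}\label{IG}
I_G=\int_{[0,\infty)^{N-1}}\frac{d\alpha_1\cdots d\alpha_{N-1}}{\Psi_G^2\big|_{\alpha_N=1}}
\end{equation}
is then a positive real number. The graph is in $\phi^4$ theory if no vertex has degree greater than four. We exclude the one-loop graph, whose residue is $1$, so $h\geq 3$ throughout. Let $\MZV_n\subset\R$ be the $\Q$-span of the multiple zeta values of weight $n$, and put $\MZV=\sum_n\MZV_n$.

The computations of Broadhurst and Kreimer \cite{BK} suggested that $I_G$ always lies in $\MZV$. Bloch, Esnault and Kreimer \cite{BEK} wrote $I_G$ as a period of a mixed Hodge structure. Brown \cite{Br} proved that $I_G\in\MZV$ for infinite families of graphs, asked for which graphs this holds, and predicted that it fails at eight loops.

The evidence for this prediction has been indirect. The number of zeros of $\Psi_G$ in $\F_p^N$ is divisible by $p^2$, and the quotient modulo $p$ is the invariant $c_2(G)_p\in\F_p$ of Schnetz \cite{Sc}. Brown and Schnetz \cite{BS} found an eight-loop graph for which it is given by a modular form of weight $3$. Brown and Doryn \cite{BD} showed that the class of the integrand, in the cohomology of the complement of the graph hypersurface, need not be of Tate type. These results concern the hypersurface and the integrand. They do not exclude that the number $I_G$ lies in $\MZV$.

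In this paper we prove statements about the numbers themselves. Let $\Pol\subset\C$ be the field generated over $\Qb$ by all absolutely convergent integrals
\begin{equation}\label{itint}
\int_{0<t_1<\cdots<t_n<1}\frac{dt_1}{t_1-a_1}\cdots\frac{dt_n}{t_n-a_n}\ ,\qquad a_i\in\Qb\ .
\end{equation}
It contains $\pi$, the ring $\MZV$, and the values of multiple polylogarithms at algebraic points.

\subsection{Overview}
Two preprints of December 2026 \cite{OA1,OA2} show that algebraic relations between periods are invariant under the Mumford--Tate group. We state this precisely in \S\ref{sectP} as Theorem P. It is our only transcendence input, and Theorems \ref{thmA}--\ref{thmE} all depend on it. Propositions \ref{proppositive}, \ref{propprime} and \ref{propF1}, which contain the geometry, do not.

Theorem P attaches to each period $z$ a polynomial $\theta(z)\in\C[x,y]$, whose coefficients are the integrals of the Hodge components of the integrand. The difficulty is to compute $\theta(I_G)$, since a component which is non-zero in cohomology may integrate to zero. We avoid this by writing $I_G$ as a sum of three positive integrals of differential forms without zeros. Such a form either spans the last step of the Hodge filtration, or that step vanishes. In the first case the form has a single Hodge component, whose integral is positive.

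It remains to read off the type of this component from $c_2(G)$. In practice $c_2(G)_p$ is known for only a few small primes, and one does not know whether they are primes of good reduction. We therefore give an argument, based on the Hodge--Tate decomposition, which works at every prime.

\subsection{Plan of the paper}
In \S\ref{sectperiods} we define $\theta$ and a finer invariant of a period, its framing. In \S\ref{sectformula} we derive the positive formula for $I_G$ and relate it to the five-invariant of $G$. Section \ref{sectprime} studies a singular Calabi--Yau hypersurface whose Hasse invariant is non-zero at one prime. In \S\ref{secttype} we combine these to prove the main result.

\begin{thm}\label{thmA}
Let $G$ be primitive. If $c_2(G)_p\notin\{0,1,-1\}$ for at least one prime $p$, then $I_G$ is transcendental over $\Pol$.
\end{thm}

The same method describes the graphs whose residue does lie in $\MZV$. For these graphs it confirms the expected link between a drop in weight and the vanishing of $c_2$ \cite{BS,PS}.

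\begin{thm}\label{thmB}
Let $G$ be primitive with $h$ loops, and suppose that $I_G\in\MZV$. Then exactly one of the following holds.
\begin{enumerate}
\item $I_G\in\sum_{n<2h-3}\MZV_n$, and $c_2(G)_p=0$ for every prime $p$.
\item $I_G\in\MZV_{2h-3}$, and $c_2(G)_p=-1$ for all but finitely many $p$. At the remaining primes $c_2(G)_p=0$.
\end{enumerate}
\end{thm}

If $h\geq4$ and $c_2(G)_p\neq0$ for some $p$, the five-invariant defines a simple Hodge structure $T_G$ with a distinguished vector $\tau_G\in T_G\otimes\C$. Both can be recovered from the real number $I_G$.

\begin{thm}\label{thmC}
Let $G,G'$ be primitive graphs with at least four loops, each of which has non-zero $c_2$-invariant at some prime. Suppose that $I_G=r\,I_{G'}$ with $r\in\Qb$. Then $G$ and $G'$ have the same loop number, and there is an isomorphism of Hodge structures $T_G\cong T_{G'}$ taking $\tau_G$ to $r\tau_{G'}$.
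\end{thm}

In \S\ref{secttrans} we treat all primitive graphs, whatever their $c_2$-invariant.

\begin{thm}\label{thmD}
The residue of every primitive graph with more than one loop is transcendental.
\end{thm}

Finally, in \S\ref{sectexamples} we apply Theorem \ref{thmA} to the graphs of \cite{BS}.

\begin{thm}\label{thmE}
For every $h\geq8$ there is a primitive graph in $\phi^4$ theory with $h$ loops whose residue is transcendental over $\Pol$. For $h=9$ there is a planar one. Moreover, for each $h\geq8$, every linear combination with positive rational coefficients of the residues of all primitive $\phi^4$ graphs with $h$ loops is transcendental over $\Pol$.
\end{thm}

The last statement applies to the total contribution of the primitive graphs to the $h$-loop coefficient of the beta function.

\subsection{Outlook}
Brown and Schnetz conjectured that graphs with equal residues have equal $c_2$-invariants \cite[Conjecture 5]{BS}. Theorem \ref{thmC} is a Hodge-theoretic form of this statement, but we do not prove the conjecture itself. For that one would need to know, at least, that the isomorphism $T_G\cong T_{G'}$ is compatible with $p$-adic cohomology. Our criteria also go in one direction only: they do not show that any new residue lies in $\MZV$.

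\section{Preliminaries on periods}\label{sectperiods}

\subsection{Terminology}
A \emph{pair} $(U,B)$ consists of a smooth quasi-projective variety $U$ over $\Qb$ and a simple normal crossing divisor $B\subset U$. Let $H$ be a finite direct sum of groups $H^n(U,B;\Q)$. It carries a mixed Hodge structure with semisimple weight-graded pieces \cite{De}, and de Rham cohomology defines a $\Qb$-structure $H_{dR}\subset H_\C$. A \emph{period} is a number $\langle\sigma,\nu\rangle$ with $\sigma\in H^\vee$ and $\nu\in H_{dR}$. The periods form a $\Qb$-algebra $\mathcal P$.

We write $H_\C=\bigoplus H^{a,b}$ for Deligne's bigrading. It splits both the Hodge filtration $F$ and the weight filtration $W$, and is compatible with morphisms and tensor products. In particular $H^{a,b}$ maps isomorphically onto the $(a,b)$ part of $\gr^W_{a+b}H_\C$. Let $\MT$ be the Tannaka group of the category of rational mixed Hodge structures. It acts on $H$ through the Mumford--Tate group of $H$.

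A rational differential form of top degree is \emph{logarithmic} if it has at most simple poles on every smooth birational model. Let $S$ be smooth and projective of dimension $d$, and let $A+B$ be a simple normal crossing divisor on $S$. The group $H=H^d(S\setminus A,B\setminus A)$ and its Hodge filtration are computed by the complex $\Omega^\bullet_S(\log(A+B))(-B)$, filtered by the degree of forms. Thus
\begin{equation}\label{topF}
F^dH_\C=H^0(S_\C,K_S+A)\ .
\end{equation}
The elements of this space are logarithmic. Hence the restriction $F^dH_\C\to H^d(V;\C)$ is injective for every dense open $V\subset S\setminus(A\cup B)$, by \cite{De}.

\subsection{The period theorem}\label{sectP}

\begin{thmP}[\cite{OA1,OA2}]
Let $V$ be a smooth quasi-projective variety over $\Qb$, not necessarily connected, and let $H=H^*(V;\Q)$. Let $\sigma_1,\ldots,\sigma_k\in H^\vee$ and $\nu_1,\ldots,\nu_k\in H_{dR}$. If a polynomial with coefficients in $\Qb$ vanishes at $(\langle\sigma_i,\nu_i\rangle)_i$, then it vanishes at $(\langle\sigma_i,g\nu_i\rangle)_i$ for every $g\in\MT(\C)$.
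\end{thmP}

Together, the two preprints identify the Zariski closure of the period matrix with an orbit of the connected $2$-adic monodromy group, and identify that group with the Mumford--Tate group. We rely on the accounts of these results in \cite[\S8]{Is} and \cite[\S4]{Xi}, and have not checked their proofs. The statement above is also a consequence of Grothendieck's period conjecture. We need it for relative cohomology.

\begin{lem}\label{lemrelative}
Theorem P holds for every finite direct sum of groups $H^n(U,B;\Q)$.
\end{lem}

\begin{proof}
Let the components $B_1,\ldots,B_r$ of $B$ be cut out by sections $s_i$ of line bundles $L_i$. Let $\pi:V\to U$ be the variety defined by $u_iv_i=s_i$, where $u_i\in L_i$ and $v_i\in\A^1$. It is smooth, because $B$ has normal crossings. The divisor $Z=\{v_1\cdots v_r=0\}$ maps into $B$. The cup product $H^n(V,Z)\otimes H^r(V\setminus Z)\to H^{n+r}(V,Z)\to H^{n+r}(V)$ therefore gives a morphism of mixed Hodge structures
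$$\kappa:H^n(U,B)\otimes H^1(\G_m)^{\otimes r}\To H^{n+r}(V)\ ,$$
which respects the de Rham structures. On forms it is $\nu\mapsto\pi^*\nu\wedge d\log v_1\wedge\cdots\wedge d\log v_r$.

We claim that $\kappa$ is injective. Choose hermitian metrics on the $L_i$, and let $V_0\subset V(\C)$ be the locus where $|u_i|=|v_i|$ for all $i$. It is proper over $U(\C)$. Its fibres are products of circles $|v_i|^2=|s_i|$, and the $i$th circle collapses to a point over $B_i$. Consider the direct summand of $R\pi_*\Q_{V_0}$ on which each reflection $v_i\mapsto\overline v_i$ acts by $-1$. Its stalks vanish on $B$, and elsewhere they are the top cohomology of the torus. So this summand is $j_!\Q[-r]$, where $j$ is the inclusion of $U\setminus B$. Restriction to $V_0$, followed by projection onto the summand, gives a left inverse of $\kappa$.

Put $\lambda=[d\log v]\in H^1_{dR}(\G_m)$, and let $\gamma$ be the unit circle. By the claim, every $\sigma\in H^n(U,B)^\vee$ gives rise to a class $\widetilde\sigma\in H^{n+r}(V)^\vee$ such that
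$$\langle\sigma,g\nu\rangle=\langle\widetilde\sigma,g\,\kappa(\nu\otimes\lambda^{r})\rangle\,\langle\gamma,g\lambda\rangle^{-r}\qquad\text{for all }g\in\MT(\C)\ .$$
Substitute this into a polynomial relation and clear denominators. Then apply Theorem P to the disjoint union of $\G_m$ and the varieties $V$ which occur.
\end{proof}

\begin{cor}\label{cortheta}
(i) The formula
$$\theta(\langle\sigma,\nu\rangle)=\sum_{a,b}\langle\sigma,\nu^{a,b}\rangle\,x^ay^b$$
defines an injective homomorphism of $\Qb$-algebras $\theta:\mathcal P\to\C[x,y]$.

(ii) If $\langle\sigma,\nu\rangle=0$, there is a mixed Hodge substructure $H'\subset\ker\sigma$ with $\nu\in H'_\C$.
\end{cor}

\begin{proof}
For $x,y\in\C^\times$, multiplication by $x^ay^b$ on $H^{a,b}$ is an element of $\MT(\C)$. So $\theta$ is a well-defined homomorphism by Lemma \ref{lemrelative}. It is injective since $\theta(z)(1,1)=z$. For (ii), let $H'$ be the annihilator of the mixed Hodge substructure of $H^\vee$ generated by $\sigma$. The complexification of that substructure is spanned by the orbit $\MT(\C)\sigma$, which annihilates $\nu$ by Lemma \ref{lemrelative}.
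\end{proof}

\subsection{Framings}

\begin{defn}
A \emph{framing} of type $(a,b)$ is a pair $(T,\tau)$, where $T$ is a simple rational Hodge structure and $0\neq\tau\in T^{a,b}$. A period \emph{has framing} $(T,\tau)$ if it can be written as $\langle\sigma,\nu\rangle$, where $\nu\in H_{dR}\cap H^{a,b}$ and some morphism $T\to\gr^W_{a+b}H$ sends $\tau$ to the class of $\nu$.
\end{defn}

The periods with a given framing form a $\Q$-vector space, as one sees by taking direct sums. They satisfy $\theta(z)=z\,x^ay^b$. We write $(T,\tau)(-n)$ for the framing $(T\otimes H^1(\G_m)^{\otimes n},\tau\otimes\lambda^n)$.

\begin{lem}\label{lemunique}
Any two framings of a non-zero period are isomorphic.
\end{lem}

\begin{proof}
Let $z=\langle\sigma_1,\nu_1\rangle=\langle\sigma_2,\nu_2\rangle\neq0$ exhibit framings $(T_1,\tau_1)$ and $(T_2,\tau_2)$. They have the same type $(a,b)$, which can be read from $\theta(z)$. By Corollary \ref{cortheta}(ii), there is a substructure $H'\subset H_1\oplus H_2$, annihilated by $(\sigma_1,-\sigma_2)$, with $(\nu_1,\nu_2)\in H'_\C$. Let $\Gamma\subset T_1\oplus T_2$ be the inverse image of $\gr^W_{a+b}H'$. Since $(\tau_1,\tau_2)\in\Gamma_\C$, it surjects onto both factors.

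Suppose that $\Gamma=T_1\oplus T_2$. Then $(H')^{a,b}$ contains a vector with the same class in $\gr^W_{a+b}$ as $(\nu_1,0)$. This vector must be $(\nu_1,0)$ itself, which gives $z=0$. So $\Gamma$ is a proper substructure. As $T_1$ and $T_2$ are simple, it is the graph of an isomorphism taking $\tau_1$ to $\tau_2$.
\end{proof}

\subsection{Convergent integrals}
The first assertion of the next lemma is standard (compare \cite{BB}).

\begin{lem}\label{lemconv}
Let $S_0$ be a product of projective spaces, of total dimension $d$. Let $\nu$ be a rational $d$-form on $S_0$, defined over $\Qb$, whose divisor has no positive part. Let $\sigma$ be an open subset of a standard chart $\R^d$, defined by polynomial inequalities over $\Q$, such that $z=\int_\sigma\nu$ converges absolutely. Then $z=\langle\sigma,[\nu]\rangle$ for a group $H=H^d(S\setminus A,B\setminus A)$ as in (\ref{topF}), with the following properties.

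(i) If $\nu$ is not logarithmic, then $F^dH_\C=0$. If $\nu$ is logarithmic, then $F^dH_\C$ is the line spanned by $[\nu]$, and so $[\nu]\in H^{d,b}$ for some $b$.

(ii) Suppose that $\nu$ is logarithmic. Suppose also that, for some dense open $V\subset S_0$, the class of $\nu$ in $H^d(V)$ is the image of a vector $\xi\in H_0^{d,b}$ under a morphism of mixed Hodge structures $H_0\to H^d(V)$. If the class $\tau$ of $\xi$ lies in $T_\C$ for a simple substructure $T\subset\gr^W_{d+b}H_0$, then $z$ has framing $(T,\tau)$.
\end{lem}

\begin{proof}
Choose a divisor over $\Q$ which contains the poles of $\nu$ and the boundary of $\sigma$. Let $S\to S_0$ be a resolution over $\Q$ on which its total transform $\Delta$ has simple normal crossings. Let $A$ be the reduced polar divisor of $\nu$ on $S$, and let $B$ be the rest of $\Delta$. Near a real point of $S$ there are real coordinates in which $\Delta$ is a union of coordinate hyperplanes. In these coordinates $\sigma\setminus\Delta$ is a union of orthants, and $\nu$ is a monomial times a nowhere vanishing form. By absolute convergence, the closure of $\sigma$ does not meet $A$. It is therefore a relative cycle, and $z=\langle\sigma,[\nu]\rangle$.

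A section of $K_S+A$, divided by $\nu$, is a rational function on $S_0$ without poles, and is therefore constant. By (\ref{topF}), this proves (i).

For (ii), shrink $V$ so that it avoids $\Delta$. Since $H\to H^d(V)$ is injective on $F^d$, the class $[\nu]$ has type $(d,b)$. Exactly one summand $T'$ in a decomposition of $\gr^W_{d+b}H$ into simple Hodge structures has $F^d\neq0$, and $T'_\C$ contains the class of $\nu$. Both $T$ and $T'$ map to $\gr^W_{d+b}H^d(V)$, and their complexified images have a non-zero vector in common. By simplicity the two maps are injective with the same image. This gives the required morphism $T\cong T'\subset\gr^W_{d+b}H$.
\end{proof}

\begin{example}\label{exmzv}
The integrand of (\ref{itint}) has no zeros on $(\Pro^1)^n$, and it is the pull-back of $\lambda^n$ from $\G_m^n$. So the integrals (\ref{itint}), and in particular the elements of $\MZV_n$, have framing $(\Q,1)(-n)$. This framing has type $(n,n)$.
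\end{example}

\begin{cor}\label{corL}
If a period $z$ is algebraic over $\Pol$, then $\theta(z)\in\C[xy]$.
\end{cor}

\begin{proof}
There is a non-trivial relation $\sum_kc_kz^k=0$ in which the $c_k$ are polynomials over $\Qb$ in the integrals (\ref{itint}). By Example \ref{exmzv}, $\theta(c_k)\in\C[xy]$. Since $\theta$ is injective, $\theta(z)$ is algebraic over $\C(xy)$. This field is algebraically closed in $\C(x,y)$.
\end{proof}

\section{A positive formula for the residue}\label{sectformula}

Let $G$ be primitive, and put $w=N-3=2h-3$. We integrate out three edges at a vertex, and group the terms so that each of them is positive.

\subsection{Three-valent vertices}
The inequalities which define primitivity imply that $G$ is $2$-connected, has no multiple edges, and has no vertex of degree less than three. Its average degree is $4h/(h+1)<4$. So it has a vertex of degree three, whose edges we number $1,2,3$.

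Write $e_2(y)=y_1y_2+y_1y_3+y_2y_3$. By \cite[Example 32]{Br}, there are polynomials $f_0,f_1,f_2,f_3,f_{123}$ in $\alpha_4,\ldots,\alpha_N$ with non-negative coefficients such that
\begin{equation}\label{star}
f_0\Psi_G=e_2(f_0\alpha_1+f_1,\,f_0\alpha_2+f_2,\,f_0\alpha_3+f_3)\ ,\qquad f_0f_{123}=e_2(f_1,f_2,f_3)\ .
\end{equation}
In terms of Dodgson polynomials, $f_0=\pm\Psi^{ij,ik}$ and $f_i=\pm\Psi^{j,k}_i$ whenever $\{i,j,k\}=\{1,2,3\}$. These are homogeneous of degrees $h-2$ and $h-1$, and have degree at most one in each variable. The polynomials $f_0$ and $f_{123}$ are non-zero, since they are the graph polynomials obtained by deleting the vertex and by contracting its three edges.

Set $\alpha_N=1$. For each $i\in\{1,2,3\}$ such that $f_i\neq0$, put
$$\nu_i=\frac{d\alpha_4\cdots d\alpha_{N-1}}{f_0f_i}\wedge\frac{ds}{s}\ ,\qquad
\sigma_i=\Big\{\alpha_4,\ldots,\alpha_{N-1}>0\ ,\ \ 1<s<1+\frac{f_i^2}{f_0f_{123}}\Big\}\ .$$
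The degree of $f_0f_i$ is $N-3$, which is the number of its variables. So $\nu_i$ is a $w$-form without zeros on $\Pro^{N-4}\times\Pro^1$.

\begin{prop}\label{proppositive}
We have $I_G=\sum_i\int_{\sigma_i}\nu_i$. Each term converges absolutely and is positive.
\end{prop}

\begin{proof}
Fix $\alpha_4,\ldots,\alpha_N>0$ and substitute $y_i=f_0\alpha_i+f_i$. By (\ref{star}),
$$\int_{[0,\infty)^3}\frac{d\alpha_1d\alpha_2d\alpha_3}{\Psi_G^2}=\frac1{f_0}\int_{y_i\geq f_i}\frac{dy_1dy_2dy_3}{e_2(y)^2}\ .$$
Outside a set of measure zero, a point of the domain is uniquely of the form $ry'$, where $r\geq1$ and $y'$ lies on a face $y'_i=f_i$ with $f_i\neq0$. The measure is $f_ir^2\,dr\,dy'_jdy'_k$, and $\int_1^\infty r^{-2}dr=1$. On this face $e_2(y')=uv-f_i^2$, where $u=y'_j+f_i$ and $v=y'_k+f_i$. So the face contributes
$$\frac{f_i}{f_0}\int_{f_i+f_j}^\infty\int_{f_i+f_k}^\infty\frac{dv\,du}{(uv-f_i^2)^2}
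=\frac1{f_0f_i}\log\frac{(f_i+f_j)(f_i+f_k)}{e_2(f_1,f_2,f_3)}
=\frac1{f_0f_i}\log\Big(1+\frac{f_i^2}{f_0f_{123}}\Big)\ .$$
Write the logarithm as $\int ds/s$ and integrate over the remaining variables. All integrands are positive, and their integrals add up to the finite number $I_G$.
\end{proof}

This is a regrouping, for a three-valent vertex, of the third partial integral computed in \cite[\S10.3]{Br}. For the wheel with three spokes, each of the three terms equals $2\zeta(3)$.

\subsection{The five-invariant}
Let $D={}^5\Psi_G(1,2,3,4,5)\in\Z[\alpha_6,\ldots,\alpha_N]$ be the five-invariant. It is zero or homogeneous of degree $N-5$. For $f=a\alpha_e+b$ and $g=c\alpha_e+d$, write $[f,g]_e=ad-bc$. Put $g_i=\Psi^{j4,ik}$ and $g_i'=\Psi^{ij,k4}$. By \cite[\S\S7.1--7.2]{Br}, for each $i\in\{1,2,3\}$,
\begin{equation}\label{resultants}
[f_0,f_i]_4=\pm g_ig_i'\ ,\qquad [g_i,g_i']_5=\pm D\ .
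\end{equation}
Suppose that $D\neq0$, and put $\omega_D=d\alpha_6\cdots d\alpha_{N-1}/D$. Since $\partial_{\alpha_e}\log(f/g)=[f,g]_e/(fg)$, we obtain
\begin{equation}\label{nuD}
\nu_i=\pm\,\omega_D\wedge d\log\frac{f_0}{f_i}\wedge d\log\frac{g_i}{g'_i}\wedge d\log s\ .
\end{equation}

For $P\in\Z[x_1,\ldots,x_n]$, let $a_p(P)\in\F_p$ be the coefficient of $(x_1\cdots x_n)^{p-1}$ in $P^{p-1}$. If $P$ is homogeneous of degree $n$, this is its Hasse invariant.

\begin{lem}\label{lemc2}
For every prime $p$ and every $i\in\{1,2,3\}$, we have $-c_2(G)_p=a_p(D)=a_p(f_0f_i)$.
\end{lem}

\begin{proof}
By \cite[Theorem 3]{BS}, $-c_2(G)_p$ is the number of zeros of $D$ in $\F_p^{N-5}$, modulo $p$. This number is congruent to $-\sum_xD(x)^{p-1}$. For degree reasons only the monomial $\prod_e\alpha_e^{p-1}$ contributes to the sum, and it contributes $(-1)^{N-5}a_p(D)$. Since $N$ is even, the first equality follows.

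Modulo $p$, the coefficient of $x^{p-1}$ in $((ax+b)(cx+d))^{p-1}$ is
$$\sum_k\binom{p-1}{k}^2(ad)^k(bc)^{p-1-k}=(ad-bc)^{p-1}\ .$$
Applying this twice and using (\ref{resultants}) gives the second equality.
\end{proof}

\section{The Hasse invariant at a single prime}\label{sectprime}

In this section $m\geq2$ is even, and $D\in\Z[x_0,\ldots,x_m]$ is any non-zero homogeneous polynomial of degree $m+1$. Let $X\subset\Pro^m_\Q$ be the hypersurface which it defines, let $U$ be its complement, and let $\omega_D$ be the form $dx_0\cdots dx_{m-1}/D$ in the chart $x_m=1$. We make no assumption on the singularities of $X$.

\subsection{The framing of $\omega_D$}
Suppose that $\omega_D$ is logarithmic. As in Lemma \ref{lemconv}(i), it spans $F^mH^m(U)$, and so it has a single Hodge type $(m,m-t)$ with $t\geq0$. Its class $\tau$ lies in the complexification of a simple summand $T$ of $\gr^W_{2m-t}H^m(U)$. The integer $t$ plays the role of the Tate defect of \cite[\S12]{Br}.

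\begin{prop}\label{propprime}
Let $p$ be any prime such that $a_p(D)\neq0$.

(i) The form $\omega_D$ is logarithmic.

(ii) Suppose that $t=0$. Then $(T,\tau)\cong(\Q,\rho)(-m)$ for some $\rho$ with $\rho^2\in\Q^\times$. The character $\chi(g)=g(\rho)/\rho$ of $\mathrm{Gal}(\Qb/\Q)$ is unramified at $p$, and $a_p(D)\equiv\chi(\mathrm{Frob}_p)\pmod p$.
\end{prop}

\subsection{Proof of (i)}
Let $\phi$ be the map on $\F_p[x_0,\ldots,x_m]$ which sends $\prod_ix_i^{pk_i+p-1}$ to $\prod_ix_i^{k_i}$, and kills all other monomials. By homogeneity, $\phi(D^{p-1})=a_p(D)$. So $g\mapsto a_p(D)^{-1}\phi(D^{p-1}g)$ splits the Frobenius map, and the pair $(\A^{m+1}_{\F_p},D)$ is $F$-pure. By \cite[Theorem 3.3]{HW} it is log canonical.

Over a perfect field, a hypersurface in affine space defines a log canonical pair if and only if its $k$th jet scheme has codimension $k+1$ for every $k$. This is proved in \cite{Mu} in characteristic zero, and in \cite{Zh} in characteristic $p$. The $k$th jet scheme of $D=0$ is defined over $\Z$ by $k+1$ homogeneous equations. Its projectivization is proper over $\Z$, so its dimension over $\Q$ is at most its dimension over $\F_p$. Hence $(\A^{m+1}_\Q,D)$ is log canonical, and so is $(\Pro^m,X)$. This means precisely that $\omega_D$ is logarithmic. \qed

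\subsection{Proof of (ii)}
We find two lines in the $p$-adic cohomology of $X$ and show that they coincide. Since $m$ is even,
\begin{equation}\label{duality}
H^{m-1}(X)\cong H^m_c(U)\cong H^m(U)^\vee(-m)\ .
\end{equation}
By (i), the space $\gr^0_FH^{m-1}(X)$ is therefore one-dimensional. Put $E=H^{m-1}_{\text{\'et}}(X_{\Qb_p},\Q_p)$, and let $\Gamma=\mathrm{Gal}(\Qb_p/\Q_p)$.

\smallskip\noindent\emph{Step 1. The line of weight zero.}
Since $t=0$, we have $\gr^W_{2m}H^m(U)\neq0$. This piece has type $(m,m)$, so it is one-dimensional and equal to $T$. Choose a compactification of $U$ over $\Q$ by a simple normal crossing divisor. Consider the finite set of zero-dimensional strata of the boundary over $\Qb$, each equipped with an ordering of the $m$ branches through it. Iterated residues embed $T(m)$ into the space of $\Q$-valued functions on this set. They do the same in \'etale cohomology, where the Galois group acts by permuting the set.

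The image is a line, spanned by a function $e$. The Galois group acts on $e$ through a character $\chi$ with values in $\{\pm1\}$. The residues of $\omega_D$ form a function $\rho e$ with $\rho\in\Qb^\times$, so $(T,\tau)\cong(\Q,\rho)(-m)$. This function is Galois-equivariant because $\omega_D$ is defined over $\Q$. Hence $g(\rho)=\chi(g)\rho$. By (\ref{duality}), $E$ contains a line $E_0$ on which $\Gamma$ acts through $\chi$.

\smallskip\noindent\emph{Step 2. The unit root line.}
The hypersurface $\mathcal X\subset\Pro^m_{\Z_p}$ defined by $D$ is flat over $\Z_p$, since $D\not\equiv0\pmod p$. The group $H^i(\mathcal X,\Or)$ is free of rank one for $i=0,m-1$, vanishes otherwise, and commutes with base change. The Frobenius map acts on $H^{m-1}(\mathcal X_{\F_p},\Or)$ as multiplication by $a_p(D)\neq0$. By the Artin--Schreier sequence, the maps
$$H^i_{\text{\'et}}(\mathcal X_{\overline\F_p},\F_p)\otimes\overline\F_p\To H^i(\mathcal X_{\overline\F_p},\Or)$$
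are isomorphisms for all $i$. It follows that $L=H^{m-1}_{\text{\'et}}(\mathcal X_{\overline\F_p},\Z_p)$ is free of rank one, and that the geometric Frobenius acts on $L/pL$ by $a_p(D)$.

The $p$-adic completion of $\mathcal X_{\Or_{\C_p}}$ has the same \'etale site as $\mathcal X_{\overline\F_p}$. The maps $\Z/p^n\to\Or/p^n$ on this site induce a map $L\otimes\Or_{\C_p}\to H^{m-1}(\mathcal X,\Or)\otimes\Or_{\C_p}$ between free modules of rank one. It is non-zero modulo the maximal ideal. We obtain an isomorphism
\begin{equation}\label{LO}
L\otimes\C_p\overset{\sim}{\To}H^{m-1}(X,\Or)\otimes\C_p\ .
\end{equation}

\smallskip\noindent\emph{Step 3. The Hodge--Tate filtration.}
Let $X_\bullet\to X$ be a proper hypercovering by smooth projective varieties over $\Q$. Then $H^i(X_\bullet,\Omega^j)=\gr_F^jH^{i+j}_{dR}(X)$ by \cite{De}. By cohomological descent and the primitive comparison theorem \cite{Sch}, $E\otimes\C_p$ is the pro-\'etale cohomology in degree $m-1$ of the completed structure sheaf $\widehat\Or$ on $X_{\bullet,\C_p}$. The Hodge--Tate spectral sequence which converges to this cohomology has terms
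$$E_2^{ij}=H^i(X_\bullet,\Omega^j)\otimes\C_p(-j)\ ,$$
and its edge map for $j=0$ is induced by $\Or\to\widehat\Or$ (see also \cite{Gu}). The differentials are $\Gamma$-equivariant and change $j$. They therefore vanish, by Tate's theorem that $\C_p(j)^\Gamma=0$ for $j\neq0$. We deduce that the edge map
\begin{equation}\label{edge}
H^{m-1}(X_\bullet,\Or)\otimes\C_p\To E\otimes\C_p
\end{equation}
is injective, and that
\begin{equation}\label{multone}
\dim_{\Q_p}(E\otimes\C_p)^\Gamma\leq\dim\gr_F^0H^{m-1}(X)=1\ .
\end{equation}

\smallskip\noindent\emph{Step 4. Comparison.}
The surjection $H^{m-1}(X;\C)\to\gr^0_FH^{m-1}(X;\C)$ factors through $H^{m-1}(X_\C,\Or)$. So the map $H^{m-1}(X,\Or)\to H^{m-1}(X_\bullet,\Or)$ is surjective. Both spaces are lines, so it is an isomorphism.

Now consider the $\Gamma$-equivariant specialization map $L\to E$. After tensoring with $\C_p$, it is the composite of (\ref{LO}), of this isomorphism, and of (\ref{edge}). Indeed, pull-back from the formal scheme to the pro-\'etale site of $X_{\bullet,\C_p}$ commutes with the maps from $\Z/p^n$ to the integral structure sheaves modulo $p^n$. Hence $L\otimes\Q_p$ embeds in $E$ as an unramified line.

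A character of $\Gamma$ which has finite image on inertia is $\C_p$-admissible. So each of the lines $E_0$ and $L\otimes\Q_p$ contributes a non-zero vector to $(E\otimes\C_p)^\Gamma$. By (\ref{multone}) they are equal. Thus $\chi$ is unramified at $p$, and its value at Frobenius is congruent to $a_p(D)$. \qed

\section{The Hodge type of the residue}\label{secttype}

The only primitive graph with three loops is the wheel with three spokes. It has $I_G=6\zeta(3)$ and $c_2(G)_p=-1$ for all $p$, so it satisfies Theorems \ref{thmA} and \ref{thmB}. Assume in this section that $h\geq4$. If the five-invariant $D$ is non-zero, then \S\ref{sectprime} applies to it with $m=N-6=w-3$. When $\omega_D$ is logarithmic, write $(T_G,\tau_G)$ and $t_G$ for the framing and the integer defined there.

\begin{prop}\label{proptype}
(i) The polynomial $\theta(I_G)$ has degree at most $w$ in $x$. For every $b$, the coefficient of $x^wy^b$ is a non-negative real number.

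(ii) If $c_2(G)_p\neq0$ for some prime $p$, then $I_G$ has framing $(T_G,\tau_G)(-3)$. In particular,
\begin{equation}\label{thetaIG}
\theta(I_G)=I_G\,x^wy^{w-t_G}\ .
\end{equation}

(iii) If the coefficient of $x^wy^w$ in $\theta(I_G)$ is non-zero, then $c_2(G)_p\neq0$ for all but finitely many $p$.
\end{prop}

\begin{proof}
Put $z_i=\int_{\sigma_i}\nu_i>0$, so that $I_G=\sum_iz_i$ by Proposition \ref{proppositive}. Apply Lemma \ref{lemconv}(i). If $\nu_i$ is not logarithmic, then $\theta(z_i)$ has degree less than $w$ in $x$. If it is, then $\theta(z_i)=z_ix^wy^b$ for some $b$. This proves (i).

In case (ii), $a_p(D)\neq0$ by Lemma \ref{lemc2}. So $D\neq0$, and $\omega_D$ is logarithmic by Proposition \ref{propprime}(i). By (\ref{nuD}), each $\pm\nu_i$ is the pull-back of the logarithmic form $\omega_D\wedge d\log v_1\wedge d\log v_2\wedge d\log v_3$ under a morphism $V\to U\times\G_m^3$, defined on a dense open set $V$. Hence $\nu_i$ is logarithmic. Lemma \ref{lemconv}(ii), with $H_0=H^m(U)\otimes H^1(\G_m)^{\otimes3}$, shows that each $z_i$ has framing $(T_G,\tau_G)(-3)$. The same is then true of their sum.

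In case (iii), some $\nu_i$ is logarithmic of type $(w,w)$. It therefore has a non-zero iterated residue $r\in\Qb$ at a zero-dimensional stratum of a normal crossing model. For all but finitely many $p$, this model and its birational map to $\Pro^{N-4}\times\Pro^1$ have good reduction at a place above $p$, and $r$ is a unit there. Modulo $p$, the Cartier operator sends $\nu_i$ to $a_p(f_0f_i)\,\nu_i$. It also replaces an iterated residue by its $p$th root. So $a_p(f_0f_i)\,r=r^{1/p}\neq0$, and we conclude by Lemma \ref{lemc2}.
\end{proof}

By Lemma \ref{lemunique}, the framing in (ii) does not depend on the five edges used to define $D$.

\begin{proof}[Proof of Theorem \ref{thmA}]
By Lemma \ref{lemc2}, $a_p(D)\notin\{0,1,-1\}$. Proposition \ref{propprime}(ii) then forces $t_G>0$. Since $I_G\neq0$, equation (\ref{thetaIG}) shows that $\theta(I_G)\notin\C[xy]$. Now apply Corollary \ref{corL}.
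\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Write $I_G=\sum_n\zeta_n$ with $\zeta_n\in\MZV_n$. By Example \ref{exmzv}, $\theta(I_G)=\sum_n\zeta_n(xy)^n$. Proposition \ref{proptype}(i) gives $\zeta_n=0$ for $n>w$.

If $\zeta_w=0$, then (\ref{thetaIG}) fails. So $c_2(G)_p=0$ for every $p$, and we are in case (1).

If $\zeta_w\neq0$, then $c_2(G)_p\neq0$ for almost all $p$ by Proposition \ref{proptype}(iii). Hence (\ref{thetaIG}) holds, and gives $t_G=0$ and $I_G=\zeta_w$. This number has the two framings $(\Q,\rho)(-w)$ and $(\Q,1)(-w)$. By Lemma \ref{lemunique}, $\rho$ is rational, so $\chi$ is trivial. By Proposition \ref{propprime}(ii), $c_2(G)_p=-a_p(D)=-1$ at every prime where it is non-zero. This is case (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
The non-zero period $I_G=rI_{G'}$ has framings $(T_G,\tau_G)(-3)$ and $(T_{G'},r\tau_{G'})(-3)$. They are isomorphic by Lemma \ref{lemunique}. Comparing their types shows that the loop numbers agree.
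\end{proof}

\section{Transcendence of all residues}\label{secttrans}

When $c_2(G)$ vanishes, the forms $\nu_i$ need not be logarithmic. In this section we return to the integrand of (\ref{IG}), and control its poles by comparing it with the invariant form on the torus.

\subsection{A toric model}
Let $G$ be primitive, let $d=N-1\geq5$, and put $\psi=\Psi_G|_{\alpha_N=1}$. This polynomial has degree at most one in each variable. It is irreducible because $G$ is $2$-connected \cite[\S2.1]{Br}. Set
$$\omega=\frac{d\alpha_1\cdots d\alpha_d}{\psi^2}\ ,\qquad\eta=\frac{d\alpha_1\cdots d\alpha_d}{\alpha_1\cdots\alpha_d}\ .$$
Let $P$ be a smooth projective toric variety whose fan refines the normal fan of the Newton polytope of $\psi$. Let $B$ be its toric boundary, and let $Y$ be the closure of the zero locus of $\psi$ in the torus.

In each standard chart $\A^d$ of $P$, with coordinates $z_1,\ldots,z_d$, the function $\psi$ is a Laurent monomial times a polynomial $\widetilde\psi(z)$ with non-negative coefficients and positive constant term. So $Y$ does not meet the closure $\sigma$ of the positive orthant. The convergence of (\ref{IG}) then shows that $\omega$ has no poles along $B$. Thus, as in \cite{BEK},
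$$I_G=\langle\sigma,[\omega]\rangle\ ,\qquad[\omega]\in H^d_{dR}(P\setminus Y,B\setminus Y)\ .$$

\begin{lem}\label{lemorders}
Let $E\neq Y$ be a prime divisor, on a smooth model over $P$, whose image lies in $Y$. Then
$$\ord_E\,\eta\geq0\qquad\text{and}\qquad\ord_E\,\eta+\ord_E\,\omega\geq-1\ .$$
\end{lem}

\begin{proof}
We first show that $(P,Y+B)$ is log canonical, using the semicontinuity of log canonical thresholds. A non-zero polynomial of degree at most one in each variable defines a log canonical pair at every point. Indeed, this class of polynomials is stable under translations, and a generic weighted rescaling degenerates such a polynomial to a squarefree monomial.

Now take a point of a chart at which exactly the coordinates $z_1,\ldots,z_k$ vanish. Rescaling them degenerates $z_1\cdots z_k\widetilde\psi$ to $z_1\cdots z_k\widetilde\psi_0$, where $\widetilde\psi_0$ is the restriction of $\widetilde\psi$ to $z_1=\cdots=z_k=0$. Up to a monomial, $\widetilde\psi_0$ is a non-empty sum of terms of $\psi$, so it is log canonical on the torus. It does not involve $z_1,\ldots,z_k$. Hence the product is log canonical at the given point, as required.

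Let $a$ be the log discrepancy of $E$ over $P$. Let $y\geq1$ and $b\geq0$ be the multiplicities of $E$ in the pull-backs of $Y$ and $B$. We have shown that $a\geq y+b$. Moreover,
$$\ord_E\,\eta=a-1-b\ ,\qquad\ord_E\,\omega\geq a-1-2y\ .$$
The first inequality follows. For the second it suffices to show that $2(a-y)-b\geq1$.

If $b>0$, this follows from $a-y\geq b$. If $b=0$, the centre of $E$ meets the torus. By \cite{BMW}, a hypersurface defined by an irreducible polynomial of degree at most one in each variable has rational singularities. Being Gorenstein, it is then canonical. By inversion of adjunction \cite[Theorem 5.50]{KM}, the pair $(\G_m^d,Y)$ is purely log terminal. Since $E$ is exceptional, this gives $a>y$.
\end{proof}

\subsection{The component of Hodge degree zero}

\begin{prop}\label{propF1}
The class $[\omega]$ lies in $F^1H^d(P\setminus Y,B\setminus Y)$.
\end{prop}

\begin{proof}
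Choose a log resolution $S\to P$ of $Y+B$ which is an isomorphism over $P\setminus Y$. Let $A$ be the reduced inverse image of $Y$, and let $Y'$ and $B'$ be the strict transforms of $Y$ and $B$. For an effective divisor $Z$ supported on $A$, put
$$\K_Z=\Omega^\bullet_S(\log(A+B'))(Z-B')\ .$$
Let $E$ be a component of $A$, with local equation $z$ and multiplicity $n$ in $Z$. Contraction with $z\partial_z$ defines an operator $\iota$ on $\K_{Z+E}/\K_Z$ which does not depend on the local coordinates. It satisfies $d\iota+\iota d=-(n+1)$. So this quotient is acyclic, and all the complexes $\K_Z$ compute the cohomology of $(P\setminus Y,B\setminus Y)$. The subspace $F^1$ is the kernel of the projection $\mathbb H^d(\K_0)\to H^d(S,\Or(-B'))$.

Take
$$Z=\sum_{E\subset A,\ E\neq Y'}\max(0,-1-\ord_E\,\omega)\,E\ .$$
Then $\omega$ is a global section of the degree $d$ term of $\K_{Z+Y'}$. In the quotient $\K_{Z+Y'}/\K_Z$ it is the differential of the global section $-\iota\omega$, which has degree $d-1\geq1$. By the long exact sequence for the subcomplexes of forms of degree at least one, $[\omega]$ lies in the image of $\mathbb H^d(\K_Z^{\geq1})$. It therefore maps to zero in $H^d(S,\Or(Z-B'))$.

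It remains to show that $H^d(S,\Or(-B'))\to H^d(S,\Or(Z-B'))$ is injective. This map is Serre dual to the inclusion
$$H^0(S,K_S+B'-Z)\subset H^0(S,K_S+B')\ .$$
The right-hand side is contained in $H^0(P,K_P+B)$, which is spanned by $\eta$. By Lemma \ref{lemorders}, $\eta$ belongs to the left-hand side. So the inclusion is an equality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}]
By Proposition \ref{propF1}, the non-zero polynomial $\theta(I_G)$ is divisible by $x$. But $\theta$ sends algebraic numbers to constants.
\end{proof}

\section{Some critical graphs}\label{sectexamples}

\subsection{Eight loops}
Let $G_8$ be the primitive $\phi^4$ graph of \cite[\S12]{Br} with vertices $1,\ldots,9$ and edges
$$12,\ 13,\ 14,\ 25,\ 27,\ 34,\ 35,\ 36,\ 47,\ 49,\ 58,\ 59,\ 67,\ 69,\ 78,\ 89\ .$$
Let $p+1-b_p$ be the number of points over $\F_p$ of the elliptic curve $y^2+xy=x^3-x^2-2x-1$. By \cite[Theorem 7]{BS}, $c_2(G_8)_p=-b_p^2$, and the same formula holds for a planar primitive $\phi^4$ graph $G_9$ with nine loops. The curve has eight points over $\F_{11}$, so $b_{11}=4$ and
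$$c_2(G_8)_{11}=c_2(G_9)_{11}=6\ .$$
By Theorem \ref{thmA}, both $I_{G_8}$ and $I_{G_9}$ are transcendental over $\Pol$.

Only one value of the $c_2$-invariant was needed. Theorem \ref{thmA} can therefore be applied directly to finite tables of point counts, such as those of \cite{BS2}, without proving that they are modular.

\subsection{Higher loop orders}

\begin{proof}[Proof of Theorem \ref{thmE}]
Let $G$ be a primitive $\phi^4$ graph containing a triangle $abc$ in which $a$ has degree four, and let $d$ be a further neighbour of $a$. Remove the edges $bc$ and $ad$, and join a new vertex $e$ to $a,b,c,d$. The resulting graph $G'$ is in $\phi^4$ theory and has one more loop.

A graph with $n$ vertices and $2n-2$ edges is primitive if and only if every set of $k$ vertices, for $2\leq k<n$, spans at most $2k-3$ edges. Let $S$ be a set of vertices of $G$. Then $S$ spans no more edges in $G'$ than in $G$, and two fewer if it contains every vertex of $G$. The set $S\cup\{e\}$ spans at most two edges more in $G'$ than $S$ does in $G$, and at most one edge if $|S|=1$. So $G'$ is primitive.

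The graph $G$ is the double triangle reduction of $G'$, and so $c_2(G')_p=c_2(G)_p$ by \cite[\S4]{BS}. The construction can be repeated, using the triangle $aeb$. Starting from the triangle $314$ of $G_8$, we obtain for each $h\geq8$ a primitive $\phi^4$ graph $G^{(h)}$ with $h$ loops and $c_2(G^{(h)})_{11}=6$. Theorem \ref{thmA} applies to it, and $G_9$ is the planar example.

Finally, let $z$ be a combination as in the statement. By the proof of Theorem \ref{thmA}, $\theta(I_{G^{(h)}})$ is a positive multiple of $x^wy^b$ for some $b<w$. By Proposition \ref{proptype}(i), every other graph with $h$ loops contributes a non-negative amount to the coefficient of this monomial. So $\theta(z)\notin\C[xy]$, and Corollary \ref{corL} applies.
\end{proof}

\begin{example}
The seven-loop graph $P_{7,11}$ has $c_2$-invariant $+1$ at $p=5$ \cite{Sc,PS}. By Theorem \ref{thmB}, its residue is not in $\MZV$. It does lie in $\Pol$, by the evaluation in terms of polylogarithms at sixth roots of unity reported in \cite{PS}. So the value $+1$ must be excluded in Theorem \ref{thmA}. For this particular graph, one could also approach the first assertion through that evaluation and the mixed Tate case of the period conjecture \cite{Go}.
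\end{example}

\subsection{Forbidden minors}
Let $\mathfrak P(G)$ be the $\Q$-span of the convergent parametric integrals of a connected graph $G$ with a polynomial numerator and a power of $\Psi_G$ as denominator \cite[\S3.2]{Br}. If $\gamma$ is a minor of $G$, then $\mathfrak P(\gamma)\subset\mathfrak P(G)$ \cite[Proposition 37]{Br}. So the graphs with $\mathfrak P(G)\subset\MZV$ are characterized by finitely many forbidden minors.

\begin{cor}
At least one of these forbidden minors is planar. There is a constant $k$ such that, for every connected graph $G$ of tree-width greater than $k$, the space $\mathfrak P(G)$ contains a number which is transcendental over $\Pol$.
\end{cor}

\begin{proof}
The graph $G_9$ is planar and $I_{G_9}\notin\MZV$, which proves the first statement. By \cite{RS}, every graph of sufficiently large tree-width has the planar graph $G_9$ as a minor. For such a graph, $I_{G_9}\in\mathfrak P(G)$.
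\end{proof}

\subsection{Some open questions}
\begin{enumerate}
\item If $\omega_D$ is logarithmic and $t_G>0$, is there always a prime with $c_2(G)_p\notin\{0,1,-1\}$?
\item Can a primitive residue be algebraic over $\Q(\pi)$, or over the field generated by the periods of smooth projective varieties?
\item What replaces the framing $(T_G,\tau_G)$ when $c_2(G)$ vanishes at every prime?
\end{enumerate}

\end{document}
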